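\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Rset}{\mathbb R}
\newcommand{\bd}{\partial}

\title{\MakeUppercase{Weight Balancing on a Chord}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barba et al.\ proved that weights, none heavier than all the others
together, can be put on the boundary of a compact planar set so as to
balance about any prescribed point of the set. We give a short proof
that uses a single chord through that point and a single
intermediate value argument, whatever the number of weights. It needs
no approximation by polygons. We also give short proofs of the two
companion theorems, on equilateral triangles in three dimensions and on
antipodal points in the skeleta of a convex polyhedron.
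\end{abstract}

\section{Introduction}

The model for our proofs is the following familiar fact about two equal
weights.

\addtocounter{theorem}{-1}
\begin{theorem}
\label{thm:antipodal}
If the origin belongs to a simple polygon $P$, then some point $q$ of
the boundary $\bd P$ satisfies $-q\in\bd P$.
\end{theorem}

\begin{proof}
If $q\in\bd P$ is nearest to the origin, then $-q$ lies in $P$. If $q$
is farthest, then $-q$ is not in the interior of $P$. Hence the
connected set $-\bd P$ meets $\bd P$.
\end{proof}

Barba et al.~\cite{barba} extended this fact in three directions. We
show that each extension can be proved in the same manner, by comparing
two members of a connected family of configurations. Besides elementary
point-set topology and convexity, we use two textbook facts: every
continuous map from $\Rset^d$ or from an interval to the unit circle has
the form $e^{i\alpha}$ with $\alpha$ real and continuous, and the graph
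of a bounded convex polyhedron is connected.

\subsection*{Distinct weights}

Our main subject is the weight balancing theorem of~\cite{barba}, which
we prove in Section~\ref{sec:weights}.

\begin{theorem}
\label{thm:weights}
Let $P\subseteq\Rset^2$ be a compact set with $0\in P$, and let
$w_1\ge\dots\ge w_k\ge0$ be weights with $0<w_1\le w_2+\dots+w_k$. Then
there are points $q_1,\dots,q_k\in\bd P$ with
\[
w_1q_1+\dots+w_kq_k=0.
\]
\end{theorem}

The original proof starts with $k-1$ weights inside $P$ and brings them
to the boundary in $k-1$ rounds. Each round intersects $\bd P$ with a
reflected and magnified copy of itself, whose position depends on the
earlier rounds. This is done for simple polygons, and compact sets are
then reached through finer and finer grids and a convergent subsequence.

We keep $w_2,\dots,w_k$ on the boundary throughout, and watch the point
where $w_1$ would have to go. The key observation is one-dimensional:
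the lighter weights can be divided between the two ends of a chord
through the origin so that this point falls on the chord. That placement
takes over the role of the nearest point in the proof of
Theorem~\ref{thm:antipodal}, and the rounds disappear. So do the grids,
because the argument works for any compact set with connected boundary.

\subsection*{Tripodal points}

A triple $(a,b,c)$ is called \emph{tripodal} if $|a|=|b|=|c|$ and
$a+b+c=0$. Section~\ref{sec:tripodal} treats the second theorem
of~\cite{barba}.

\begin{theorem}
\label{thm:tripodal}
If $P\subseteq\Rset^3$ is compact and $0\in P$, then $\bd P$ contains a
tripodal triple.
\end{theorem}

When the origin is interior to $P$, such a triple is a nondegenerate
equilateral triangle with center~$0$. When $0\in\bd P$, the triple
$(0,0,0)$ must be admitted, as the example of a ball shows.

The proof in~\cite{barba} chooses a path on a polyhedral approximation
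of $\bd P$ and a piecewise algebraic vector field along it, and follows
the changes of a walk in a four-cycle. We keep its two ideas, namely to
compare a nearest with a farthest point and to extract a parity from a
half-turn. We define the parity by a formula for each single triple,
which makes the path, the vector field, the walks and the approximation
unnecessary.

\subsection*{Antipodal points on convex polyhedra}

Write $S_j(P)$ for the union of the faces of dimension at most $j$ of a
convex polyhedron $P$. In Section~\ref{sec:convex} we prove the third
theorem of~\cite{barba}, without the perturbation used there.

\begin{theorem}
\label{thm:halving}
If $P\subseteq\Rset^d$ is a bounded convex polyhedron and $0\in P$, then
some point $x\in S_{\lfloor d/2\rfloor}(P)$ satisfies
$-x\in S_{\lceil d/2\rceil}(P)$.
\end{theorem}

\subsection*{Related work}

The closest precursor of our proof of Theorem~\ref{thm:weights} is due
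to Fradelizi, L\'angi and Zvavitch~\cite[Lemma~3]{flz}. They treat two
equal weights on a compact set with connected boundary, using a farthest
point, a line through the target and the intermediate value theorem. Our
contribution is the division of the weights between the ends of a chord,
which lets this scheme handle any number of unequal weights at once.
Artstein-Avidan, Falah and Slomka~\cite[Proposition~2.3]{afs} prove a
general form of the two-weight step of~\cite{barba}, and also deal with
more summands by iteration. Our Lemma~\ref{lem:connected} is a form of
the classical unicoherence of $\Rset^d$. We include its proof, which
follows the method of circle-valued maps of Borsuk~\cite{borsuk} and
Eilenberg~\cite{eilenberg}.

As noted in~\cite{barba}, Theorem~\ref{thm:tripodal} can also be derived
from the work of Yamabe and Yujob\^o~\cite{yy}.
Theorem~\ref{thm:halving} was extended to more than two points by
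Dobbins~\cite{dobbins} and by Dobbins and Frick~\cite{df}. The dimension
count in Section~\ref{sec:convex} is that of Blagojevi\'c, Frick and
Ziegler~\cite{bfz}, and for even $d$ our proof is essentially the
two-point case of theirs. All we add there is a cover by two closed sets
that handles odd and even $d$ together.

\section{Distinct weights}
\label{sec:weights}

We begin the proof of Theorem~\ref{thm:weights} with the case where
$\bd P$ is connected, as it is for a simple polygon. Scale the weights
so that $w_1=1$. Then $w_i\le1$ for all $i$, and
$W=w_2+\dots+w_k\ge1$. When $w_2,\dots,w_k$ are placed at
$q_2,\dots,q_k\in\bd P$, balance requires $w_1$ to be at
\[
q_1=-(w_2q_2+\dots+w_kq_k).
\]
The set of all points $q_1$ obtained in this way is a continuous image
of $(\bd P)^{k-1}$, so it is connected. To see that it meets $\bd P$, it
suffices to find one placement for which $q_1$ is not in the interior of
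$P$, and one for which $q_1$ is in $P$.

For the first, put all of $w_2,\dots,w_k$ at a point $p$ of $P$ farthest
from the origin. Then $p\in\bd P$ and $|q_1|=W|p|\ge|p|$, so $q_1$ is
not an interior point.

For the second, identify a line through the origin with $\Rset$, and let
$[a,b]$, with $a\le0\le b$, be the maximal interval around the origin
that is contained in $P$. Both ends of this chord belong to $\bd P$. Put
all of $w_2,\dots,w_k$ at $a$, and transfer them to $b$ one at a time.
The point $q_1$ descends from $-Wa\ge0$ to $-Wb\le0$ in steps of length
$w_i(b-a)\le b-a$. Such steps cannot jump over the chord, so at some
stage $q_1\in[a,b]\subseteq P$. This settles the case of a connected
boundary.

For an arbitrary compact set $P$, we apply this case to the set $K$ of
the next lemma. It is obtained by taking a component and filling its
holes, as is done in~\cite{barba} for unions of grid cells.

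\begin{lemma}
\label{lem:connected}
Let $d\ge2$, and let $P\subseteq\Rset^d$ be compact with $0\in P$. There
is a compact set $K$ with $0\in K$ whose boundary is connected and
contained in $\bd P$.
\end{lemma}

\begin{proof}
Let $A$ be the component of $P$ containing $0$, let $V$ be the unbounded
component of $\Rset^d\setminus A$, and put $K=\Rset^d\setminus V$. Then
$K$ is compact and contains $A$. Since balls are connected, the boundary
of a component of a set lies in the boundary of that set. Thus
$\bd K=\bd V\subseteq\bd A\subseteq\bd P$.

Suppose that $\bd K$ splits into two disjoint nonempty closed sets, and
take a continuous $h\colon\Rset^d\to\Rset$ equal to $0$ on one of them
and to $2\pi$ on the other. The map that equals $e^{ih}$ on $K$ and $1$
on $\overline V$ is well defined and continuous, since
$K\cap\overline V=\bd K$. Write it as $e^{i\alpha}$ with
$\alpha\colon\Rset^d\to\Rset$ continuous. Then $\alpha$ on $\overline V$
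and $\alpha-h$ on $A$ take values in $2\pi\mathbb Z$. Both sets are
connected, so both functions are constant. Hence $h$ is constant on
$A\cap\overline V\supseteq\bd K$, a contradiction.
\end{proof}

Theorem~\ref{thm:weights} is now proved in full.

\subsection*{Algorithmic aspects}

Let $P$ be a simple polygon with $n$ vertices. We find $a$, $b$ and $p$
in $O(n)$ time, and the division of the weights between $a$ and $b$ in
$O(k)$ time. Now slide the group at $a$ along $\bd P$ to $p$, and then
the group at $b$. The point $q_1$ traces at most two scaled copies of
arcs of $\bd P$, and by the proof it meets $\bd P$ on the way. A plane
sweep for each of these simple chains finds such a meeting in
$O(n\log n)$ time. The proof thus directly gives the $O(k+n\log n)$
bound of~\cite{barba}, with the weights at no more than three points.

\section{Tripodal points}
\label{sec:tripodal}

In proving Theorem~\ref{thm:tripodal} we may assume that $0\notin\bd P$
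and, by Lemma~\ref{lem:connected}, that $\bd P$ is connected. Let $T$ be
the compact set of all tripodal triples $\tau=(a,b,c)$ with
$a\in\bd P$. The triples with a given $a$ form a circle. A partition of
$T$ into two nonempty closed sets could not split any of these circles,
so it would project to such a partition of $\bd P$. Therefore $T$ is
connected.

Let $f$ be the signed distance to $\bd P$, positive in the interior of
$P$ and negative outside $P$. We are looking for a zero of
\[
F\colon T\to\Rset^2,\qquad F(a,b,c)=\bigl(f(b),f(c)\bigr).
\]
Suppose that there is none. For $\tau=(a,b,c)\in T$, let $\tau_\theta$
be the result of rotating $\tau$ through the angle $\theta$ about the
axis directed from $0$ to $a$. For $0\le\theta\le\pi$, let
$\alpha(\theta)$ be a continuous choice of the oriented angle from the
vector $(1,1)$ to $F(\tau_\theta)$. The half-turn exchanges $b$ and $c$,
so it reflects the value of $F$ in the line spanned by $(1,1)$.
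Consequently
\[
N=\frac{\alpha(0)+\alpha(\pi)}{2\pi}
\]
is an integer. Any other choice of $\alpha$ differs by a constant in
$2\pi\mathbb Z$, so the parity of $N$ depends only on $\tau$.

This parity is locally constant. Indeed, if $\tau'$ is close enough to
$\tau$, then by compactness the oriented angle from $F(\tau_\theta)$ to
$F(\tau'_\theta)$ lies in $(-\pi/2,\pi/2)$ for all $\theta$. Adding it
to $\alpha(\theta)$ gives a valid choice for $\tau'$, and changes the
integer $N$ by less than $1/2$. As $T$ is connected, all its triples
have the same parity.

If $a\in\bd P$ is nearest to the origin, the sphere of radius $|a|$
about the origin lies in $P$, so both coordinates of $F(\tau_\theta)$
are always nonnegative. We can then take $|\alpha|\le\pi/4$, which gives
$N=0$. If $a$ is a point of $P$ farthest from the origin, both
coordinates are always nonpositive. We can then take
$|\alpha-\pi|\le\pi/4$, which gives $N=1$. This contradiction proves
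Theorem~\ref{thm:tripodal}.

\section{Antipodal points on convex polyhedra}
\label{sec:convex}

For Theorem~\ref{thm:halving}, the connected family is the graph
$G=S_1(Q)$ of the nonempty, centrally symmetric polyhedron
$Q=P\cap(-P)$, as in~\cite{barba}. For $x\in P$, let $\delta(x)$ be the
dimension of the face of $P$ that has $x$ in its relative interior, so
that $x\in S_j(P)$ exactly when $\delta(x)\le j$. We have
\begin{equation}
\label{eq:count}
\delta(x)+\delta(-x)\le d+j\qquad\text{for all }x\in S_j(Q).
\end{equation}
Indeed, the relatively open faces of $P$ and of $-P$ through $x$
intersect in a relatively open convex subset of $Q$ of dimension at
least $\delta(x)+\delta(-x)-d$, and every face of $Q$ containing $x$
contains this subset.

Consider the closed sets
\[
A=G\cap S_{\lfloor d/2\rfloor}(P),\qquad
B=G\cap S_{\lceil d/2\rceil}(-P).
\]
They cover $G$, since a point $x\in G$ outside both would have
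$\delta(x)+\delta(-x)\ge d+2$, contrary to~\eqref{eq:count} with $j=1$.
Next, let $v$ be a vertex of $Q$. By~\eqref{eq:count} with $j=0$, we
have $\delta(v)\le\lfloor d/2\rfloor$ after replacing $v$ by $-v$ if
necessary. Then $v\in A$ and $-v\in B$, so neither set is empty. Since
$G$ is connected, $A$ and $B$ have a common point, and this is the point
required in Theorem~\ref{thm:halving}.

\begin{thebibliography}{9}

\bibitem{afs}
S.~Artstein-Avidan, T.~Falah, and B.~A. Slomka.
Boundary restricted Brunn--Minkowski inequalities.
arXiv:2306.15293, 2023.

\bibitem{barba}
L.~Barba, O.~Cheong, M.~G. Dobbins, R.~Fleischer, A.~Kawamura,
M.~Korman, Y.~Okamoto, J.~Pach, Y.~Tang, T.~Tokuyama, and
S.~Verdonschot.
Weight balancing on boundaries.
\emph{Journal of Computational Geometry}, 13(1):1--12, 2022.
arXiv:1511.04123.

\bibitem{bfz}
P.~V.~M. Blagojevi\'c, F.~Frick, and G.~M. Ziegler.
Barycenters of points that are constrained to a polytope skeleton.
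arXiv:1411.4417, 2014.

\bibitem{borsuk}
K.~Borsuk.
Quelques th\'eor\`emes sur les ensembles unicoh\'erents.
\emph{Fundamenta Mathematicae}, 17:171--209, 1931.

\bibitem{dobbins}
M.~G. Dobbins.
A point in a $nd$-polytope is the barycenter of $n$ points in its
$d$-faces.
\emph{Inventiones Mathematicae}, 199:287--292, 2015.

\bibitem{df}
M.~G. Dobbins and F.~Frick.
Barycenters of points in polytope skeleta.
arXiv:1809.01613, 2018.

\bibitem{eilenberg}
S.~Eilenberg.
Transformations continues en circonf\'erence et la topologie du plan.
\emph{Fundamenta Mathematicae}, 26:61--112, 1936.

\bibitem{flz}
M.~Fradelizi, Z.~L\'angi, and A.~Zvavitch.
Volume of the Minkowski sums of star-shaped sets.
arXiv:1910.06146, 2019.

\bibitem{yy}
H.~Yamabe and Z.~Yujob\^o.
On the continuous function defined on a sphere.
\emph{Osaka Mathematical Journal}, 2:19--22, 1950.

\end{thebibliography}
\end{document}
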